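\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\Hs}{\mathbf H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\ep}{\epsilon}

\title[Large advection in any dimension]{The principal eigenvalue of a time-periodic parabolic operator with large advection in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the large advection limit of the principal eigenvalue of a time-periodic parabolic Neumann problem in any dimension. When the local maxima of the advection potential move along curves, we prove the formula conjectured by Liu, Lou, Peng and Zhou under a condition on the saddles at a dense set of times. Three counterexamples, one of them a time-independent polynomial, show that the conjecture is false without such a condition. We also allow maxima to appear and disappear. This gives an explicit limit for an open and dense set of smooth potentials, together with the concentration of the adjoint eigenfunction.
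\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge1$, be a bounded smooth domain with outer normal $\nu$. We study the problem
\begin{equation}\label{eig}
\begin{cases}
\partial_t\varphi-\Delta\varphi-\alpha\nabla m\cdot\nabla\varphi+V\varphi=\lambda\varphi&\text{in }\Omega\times\R,\\
\partial_\nu\varphi=0&\text{on }\partial\Omega\times\R,\\
\varphi(x,t+T)=\varphi(x,t),
\end{cases}
\end{equation}
where $m\in C^{2,0}(\Ob\times\R)$ and $V\in C(\Ob\times\R)$ are $T$-periodic in $t$. It has a principal eigenvalue $\lambda(\alpha)$ with a positive eigenfunction \cite{Hess}. We are interested in its behavior as $\alpha\to\infty$.

\subsection{Background}
The number $\lambda(\alpha)$ is also the principal eigenvalue of the adjoint problem
\begin{equation}\label{adj}
-\partial_t\psi-\nabla\cdot(\nabla\psi-\alpha\psi\nabla m)+V\psi=\lambda\psi,\qquad
(\nabla\psi-\alpha\psi\nabla m)\cdot\nu=0 .
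\end{equation}
Let $\psi_\alpha>0$ be its periodic eigenfunction with $\int_\Omega\psi_\alpha(x,0)\,dx=1$. With time reversed, \eqref{adj} describes a sparse population that diffuses and climbs the gradient of a seasonal resource. The sign of $\lambda(\alpha)$ decides whether the population grows, and $\psi_\alpha$ shows where it lives.

\subsection{Previous work}
For time-independent coefficients, Chen and Lou \cite{CL} proved that $\lambda(\alpha)$ tends to the minimum of $V$ over the local maxima of $m$, provided that all critical points are nondegenerate. Certain degenerate potentials are treated in \cite{PZhou,PZhang}, and planar non-gradient drifts in \cite{LLZ}. Bai, Xu, Zhang and Zhou \cite{BXZZ} showed that the limit may not exist if $m$ oscillates infinitely often.

The time-periodic results known to us are one-dimensional. Peng and Zhao \cite{PZhao} considered monotone $m$. Liu, Lou, Peng and Zhou \cite[Theorem 1.1]{LLPZ} assumed that all spatial critical points are nondegenerate and that the local maxima form $C^1$ curves $\kappa_1,\dots,\kappa_N$. They obtained
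\begin{equation}\label{old}
\lim_{\alpha\to\infty}\lambda(\alpha)=\min_i\frac1T\int_0^TV(\kappa_i(t),t)\,dt .
\end{equation}
They conjectured that this extends to higher dimensions when $m(\cdot,t)$ has finitely many isolated maxima for each $t$. They also expected the eigenfunction to concentrate on some of the curves.

\subsection{Main results}
Let $f\in C^2(\Ob)$. We write $\Hs$ for its Hessian and $\Hs_\partial$ for the Hessian of $f|_{\partial\Omega}$, which is the empty matrix if $n=1$. A point $p$ is \emph{critical} if it is of one of the following types:
\begin{itemize}
\item[(a)] $p\in\Omega$ and $\nabla f(p)=0$;
\item[(b)] $p\in\partial\Omega$ and $\nabla f(p)$ is a positive multiple of $\nu(p)$;
\item[(c)] $p\in\partial\Omega$ and $\nabla f(p)=0$.
\end{itemize}
It is \emph{nondegenerate} if, respectively, $\Hs$, $\Hs_\partial$, or both are nonsingular. It is a \emph{strict saddle} if $\Hs$ has a positive eigenvalue in case (a), if $\Hs_\partial$ has one in case (b), and if $p$ is nondegenerate and $\Hs$ has one in case (c). Local maxima are understood in the weak sense and relative to $\Ob$. A nondegenerate critical point is a local maximum or a strict saddle.

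We call a time $t_0$ \emph{good} if $m(\cdot,t_0)$ has finitely many critical points, each a local maximum or a strict saddle. If $n\ge2$ and a strict saddle of type (c) is present, we require in addition that
\begin{equation}\label{holder}
\|\nabla m(\cdot,t)-\nabla m(\cdot,t_0)\|_\infty\le C|t-t_0|^{\frac12+\varsigma}\quad\text{for some }C,\varsigma>0 .
\end{equation}
Our basic hypothesis is the following.
\begin{itemize}
\item[(H1)] The good times are dense. For every $t$, the set of critical values of $m(\cdot,t)$ has empty interior.
\end{itemize}
The second part is automatic if $m(\cdot,t)$ has finitely many critical points. By Sard's theorem it is also automatic if $m(\cdot,t)\in C^n$, and in particular if $n\le2$.

\begin{theo}\label{T1}
Assume {\rm(H1)}. Suppose that the spatial local maxima of $m$ form the pairwise disjoint graphs of continuous curves $\kappa_1,\dots,\kappa_N:\R\to\Ob$. Let $k_i\ge1$ be an integer such that $\kappa_i$ is $k_iT$-periodic. Then
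\[
\lim_{\alpha\to\infty}\lambda(\alpha)=\min_{1\le i\le N}\frac1{k_iT}\int_0^{k_iT}V(\kappa_i(t),t)\,dt .
\]
\end{theo}

\begin{remark}
Suppose that all critical points are nondegenerate. Then (H1) holds if $n=1$, so Theorem \ref{T1} contains \eqref{old}. For $n\ge2$ it holds if $\nabla m$ is H\"older continuous in $t$ with an exponent larger than $1/2$, or if the times without saddles of type (c) are dense. This proves the conjecture in these cases. The integers $k_i$ exist because the shift by $T$ permutes the curves. They are needed when $n\ge2$, since two maxima can exchange places during one period.
\end{remark}

In Theorem \ref{T1} no maximum is ever created or destroyed, which excludes an open set of potentials. To remove this restriction, let $\Phi^\theta$, $\theta\ge0$, be the gradient semiflow of $f$ constrained to $\Ob$:
\[
\dot y=\nabla f(y)-\mathbf 1_{\partial\Omega}(y)\,(\partial_\nu f(y))^+\nu(y).
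\]
An \emph{$\ep$-orbit} of $f$ is a continuous curve $y$ in $\Ob$ with $|y(\theta_0+\theta)-\Phi^\theta y(\theta_0)|\le\ep$ whenever $0\le\theta\le1$ and both sides are defined. Let $\cA_t(p)$ be the closed set of points $q$ such that, for every $\ep>0$, some $\ep$-orbit of $m(\cdot,t)$ goes from $B_\ep(p)$ to $B_\ep(q)$. Balls are always relative to $\Ob$. We assume:
\begin{itemize}
\item[(H2)] There is a nonempty $T$-periodic locally finite set $\cS\subset\R$ such that, over each component of $\R\setminus\cS$, the spatial local maxima form finitely many disjoint continuous curves with limits at both ends. We call these curves \emph{branches}.
\item[(H3)] For each $s\in\cS$ and each branch $\kappa$ that starts at time $s$, exactly one branch $\tilde\kappa$ that ends at time $s$ satisfies $\tilde\kappa(s^-)\in\cA_s(\kappa(s^+))$.
\end{itemize}
Thus we follow a maximum backward in time, and when it disappears we follow the gradient flow to another one. A \emph{cycle} is a function $\gamma:\R\setminus\cS\to\Ob$ that is made of branches joined by this rule and is $kT$-periodic for some integer $k\ge1$. The cycles correspond to the periodic points of a map of a finite set. So there is at least one, and there are finitely many.

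\begin{theo}\label{T2}
Assume {\rm(H1)--(H3)}. Then
\begin{equation}\label{limit}
\lim_{\alpha\to\infty}\lambda(\alpha)=\lambda_\infty:=\min_{\gamma\text{ cycle}}\frac1{kT}\int_0^{kT}V(\gamma(t),t)\,dt .
\end{equation}
Moreover, every sequence $\alpha\to\infty$ has a subsequence along which, for all $t\notin\cS$,
\begin{equation}\label{conc}
\psi_\alpha(\cdot,t)\rightharpoonup\sum_\gamma c_\gamma\exp\Big(\int_0^t\big[V(\gamma(s),s)-\lambda_\infty\big]ds\Big)\delta_{\gamma(t)}
\end{equation}
as measures on $\Ob$. The sum is over the minimizing cycles, $c_\gamma\ge0$ and $\sum c_\gamma=1$. If the minimizing cycle is unique up to shifts by multiples of $T$, then the whole family converges.
\end{theo}

It is the adjoint eigenfunction that concentrates; the eigenfunction of \eqref{eig} is constant when $V\equiv0$. Our next result shows that Theorem \ref{T2} describes the typical case.

\begin{theo}\label{T3}
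Hypotheses {\rm(H1)--(H3)} hold for all $m$ in an open and dense subset of $C^\infty(\Ob\times\R/T\mathbb Z)$. For these $m$, \eqref{limit} and \eqref{conc} hold for every $V$.
\end{theo}

Finally, a hypothesis on the maxima alone is not enough in any dimension.

\begin{theo}\label{T4}
{\rm(i)} Let $n\ge2$, let $\Omega$ be the unit ball, write $x=(x_1,x')$, and put
\[
m(x)=x_1^{19}-x_1^4|x'|^2-|x'|^6 .
\]
The only critical points are $0$, which is not a local maximum, and the nondegenerate maximum $e_1$. Nevertheless $\lambda(\alpha)\to\min\{V(0),V(e_1)\}$ for every $V\in C(\Ob)$.

{\rm(ii)} Let $\Omega=(0,1)$. There are smooth $m$ and $V$ with the following properties. For every $t$, the critical points of $m(\cdot,t)$ are the nondegenerate maxima $0$ and $1$, at which $V=1$, and one interior minimum. Yet $\liminf\lambda(\alpha)=0$ and $\limsup\lambda(\alpha)=1$.

{\rm(iii)} Let $\Omega$ be the unit disc. There are $m\in C^{2,0}$ and $V$ such that all critical points are nondegenerate, the local maxima do not move, and $V=1$ at each of them. Yet $\liminf\lambda(\alpha)=0$.
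\end{theo}

\subsection{Discussion}
Parts (i) and (ii) show that ``positive eigenvalue'' cannot be weakened to ``nonnegative eigenvalue'' in the definition of a strict saddle. Part (iii) shows that \eqref{holder} cannot be omitted. In (i) the origin is a trap because the only uphill exit is a very thin channel. In (ii) and (iii) the trap comes from fast oscillations, as for Kapitza's pendulum. These two examples are built one scale at a time, like the elliptic examples in \cite{BXZZ,Zhang}.

Our method is probabilistic. Comparing a diffusion with pseudo-orbits is a classical idea \cite{Benaim}, as is the escape from linearly unstable points \cite{Pem}. Two copies of a process are compared near a saddle in \cite{Jin}. Jumps at folds are known for slowly varying gradient flows \cite{Zan}, also in the presence of noise \cite{BG}. We use the methods of these works rather than their theorems.

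Some cases are left open. We do not treat the failure of (H3), as in a symmetric pitchfork, and we do not know the best exponent in \eqref{holder}. At points of type (c), Chen and Lou allow $\Hs_\partial$ to be singular. We allow such saddles only if they are absent at a dense set of times. Potentials with flat pieces, studied in \cite{LLPZ} for $n=1$, are also outside our scope.

\subsection{Organization of the paper}
Section \ref{S2} introduces the diffusion associated with \eqref{eig}, and Section \ref{S3} shows that it leaves strict saddles quickly. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{S4}, Theorem \ref{T3} in Section \ref{S5}, and Theorem \ref{T4} in Section \ref{S6}.

\section{The reflected diffusion and its pseudo-orbits}\label{S2}

In Sections \ref{S2}--\ref{S4} we replace $t$ by $-t$ in all functions. Then $\partial_t$ changes sign in \eqref{eig} and \eqref{adj}, and the rule (H3) runs forward in time.

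We recall the following facts from \cite{LS,Sai}. For a continuous path $w$ with $w(0)\in\Ob$, the Skorokhod problem $y=w-\int\nu(y)\,dl$ has a unique solution. Here $y\in\Ob$, and $l$ is continuous, nondecreasing, and grows only when $y\in\partial\Omega$. The map $w\mapsto y$ is continuous in the uniform norm. Reflected equations with Lipschitz drift have unique solutions.

In particular, $\Phi$ is a continuous semiflow. Along its orbits $\frac d{d\theta}f(y)=|\dot y|^2$, and its equilibria are the critical points. Hence
\begin{equation}\label{gain}
f(\Phi^1x)>f(x)\quad\text{unless $x$ is critical.}
\end{equation}

Let $W$ be a Brownian motion, and let $X$ solve
\[
dX_t=\alpha\nabla m(X_t,t)\,dt+\sqrt2\,dW_t-\nu(X_t)\,dl_t,\qquad X_s=x .
\]
Its generator is $\cL=\Delta+\alpha\nabla m\cdot\nabla$. For $t>s$ and $g\in C(\Ob)$, the Feynman--Kac formula gives
\begin{align}
\varphi(x,s)&=\E_{x,s}\big[e^{\int_s^t(\lambda-V)}\varphi(X_t,t)\big],\notag\\
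\int_\Omega\psi_\alpha(\cdot,t)\,g&=\int_\Omega\psi_\alpha(x,s)\,\E_{x,s}\big[e^{\int_s^t(\lambda-V)}g(X_t)\big]dx,\label{FKpsi}
\end{align}
where $\lambda=\lambda(\alpha)$ and $V$ is evaluated along $X$. Take $t=s+kT$ and a nonempty compact set $K\subset\Ob$. Evaluate the first formula at a maximum point of $\varphi(\cdot,s)$ on $\Ob$, and at a minimum point on $K$. This yields
\begin{equation}\label{FK}
\inf_{x\in K}\E_{x,s}\big[e^{-\int_s^{s+kT}V};X_{s+kT}\in K\big]\le e^{-kT\lambda(\alpha)}\le\sup_{x\in\Ob}\E_{x,s}\big[e^{-\int_s^{s+kT}V}\big].
\end{equation}

We write \emph{w.h.p.}\ for ``with probability tending to $1$ as $\alpha\to\infty$, uniformly in the starting point''.

\begin{lemma}\label{shadow}
Given $t_0$ and $\ep>0$, there is $\eta>0$ such that, w.h.p., the part of the curve $\theta\mapsto X_{\theta/\alpha}$ with $|\theta/\alpha-t_0|\le\eta$ is an $\ep$-orbit of $f=m(\cdot,t_0)$.
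\end{lemma}

\begin{proof}
W.h.p., $|W_t-W_{t'}|\le\alpha^{-1/4}$ for all $t,t'$ in a fixed bounded interval with $|t-t'|\le1/\alpha$. On this event, $y(\theta)=X_{t+\theta/\alpha}$, $0\le\theta\le1$, solves the Skorokhod problem for the path $y(0)+\int_0^\theta\nabla f(y)+e(\theta)$. The error $e$ tends to $0$ uniformly as $\alpha\to\infty$ and $t\to t_0$. Along any such sequence these paths are precompact. By continuity of the Skorokhod map and uniqueness, every limit of $y$ is an orbit of $\Phi$.
\end{proof}

\begin{lemma}\label{mono}
Suppose that the critical values of $f=m(\cdot,t)$ have empty interior.

{\rm(i)} For each $d>0$ there is $\ep>0$ such that every $\ep$-orbit satisfies $f(y(\theta_2))\ge f(y(\theta_1))-d$ for $\theta_1\le\theta_2$.

{\rm(ii)} If $q$ is a strict local maximum, then $\cA_t(q)=\{q\}$.

{\rm(iii)} If $\mathcal N\supset\cA_t(p)$ is open and $\ep$ is small, then all $\ep$-orbits starting in $B_\ep(p)$ stay in $\mathcal N$.
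\end{lemma}

\begin{proof}
Choose finitely many noncritical values $h$ such that each interval $[f(x)-d/2,f(x)]$ contains one. By \eqref{gain}, $f\circ\Phi^1>h$ on the compact set $\{f\ge h\}$. So for small $\ep$, an $\ep$-orbit that lies in $\{f\ge h\}$ at time $\theta_1$ lies there at the times $\theta_1+1,\theta_1+2,\dots$. In between, it lies in $\{f\ge h-d/2\}$. This proves (i). By (i), an $\ep$-orbit starting near $q$ cannot cross a given small sphere around $q$, which proves (ii). Part (iii) follows from compactness and the definition of $\cA_t$.
\end{proof}

\section{Escape from strict saddles}\label{S3}

In this section we assume (H2), fix a good time $t_0\notin\cS$, and put $f=m(\cdot,t_0)$.

\begin{prop}\label{sweep}
There are $w_\alpha\to0$ with the following property. If $U$ is an open set containing the local maxima of $f$, then w.h.p.\ the process started at time $t_0$ enters $U$ by time $t_0+w_\alpha$.
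\end{prop}

We take $w_\alpha=\alpha^{2\delta-1}$ with $0<\delta<1/2$. If \eqref{holder} is required, we take $\delta$ so small that $\alpha w_\alpha^{1+2\varsigma}\to0$. The proposition involves no later times, so we may replace $m(\cdot,t)$ by $m(\cdot,t_0+w_\alpha)$ for $t>t_0+w_\alpha$. Then $m(\cdot,t)\to f$ in $C^2$ as $\alpha\to\infty$, uniformly for $t\ge t_0$. Under \eqref{holder} we also have
\begin{equation}\label{omega}
\omega:=\sup_{t\ge t_0}\|\nabla m(\cdot,t)-\nabla f\|_\infty=o(\alpha^{-1/2}).
\end{equation}

\begin{lemma}\label{exit}
Let $p$ be a strict saddle of $f$, let $r>0$ be small, and let $\tau$ be the exit time from $B_r(p)$. For large $\alpha$, all $x\in B_r(p)$ and all $s\ge t_0$,
\[
\E_{x,s}(\tau-s)\le C\alpha^{\delta-1}\log\alpha .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1. Types (a) and (b).} In case (a), put $y=x-p$ and $z\equiv0$. In case (b), let $z=\operatorname{dist}(x,\partial\Omega)$. Let $y\in\R^{n-1}$ be the orthogonal projection to the tangent plane at $p$ of the boundary point nearest to $x$. Then $\partial_\nu y=0$, and $\nabla z\cdot\nabla m\le-c<0$ near $p$.

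Put $b_i=\nabla y_i\cdot\nabla m$. The matrix $\partial_yb$ at $(p,t_0)$ is $\Hs$ in case (a) and $\Hs_\partial$ in case (b). Split a vector as $D=D^++D^0$ according to its positive and nonpositive eigenvalues. Let $\mu>0$ be the smallest positive eigenvalue.

Let $X,X'$ be independent copies of the process with the same starting point. In case (b) we assume for now that this point is on $\partial\Omega$. Write $(y,z)$ and $(y',z')$ for their coordinates, and set
\[
D=y-y',\qquad Q=|D^+|^2-\eta_0|D^0|^2-\eta_0(z^2+z'^2),\qquad\eta_0=\frac1{4n}.
\]
Then $Q=0$ initially, and $Q$ satisfies the Neumann condition in both variables. Let $\cL_2$ be the generator of the pair. In $B_r(p)\times B_r(p)$, its Laplacian part applied to $Q$ is at least $4-4n\eta_0-O(r)\ge2$. Moreover,
\[
b-b'=\partial_yb(p,t_0)D+O(\ep|D|)+O(z+z'),
\]
where $\ep\to0$ as $r\to0$ and $\alpha\to\infty$. Therefore
\[
\cL_2Q\ge2+\alpha\big[2\mu|D^+|^2-C\ep|D|^2+(2c\eta_0-C|D|)(z+z')\big].
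\]
The last term is nonnegative for small $r$. Also $\eta_0|D^0|^2\le|D^+|^2-Q$. Hence, for any prescribed $\beta>0$, we can take $r$ small and $\alpha$ large so that
\begin{equation}\label{LQ}
\cL_2Q\ge2+\mu\alpha|D^+|^2+\beta\alpha Q .
\end{equation}
On $\{Q\ge0\}$ we have $|\nabla Q|^2\le C_1|D^+|^2$, with $C_1$ independent of $r$ and $\beta$. Choose $k_0=\mu/(1+C_1)$ and $\beta=\delta k_0$, and define
\[
\Theta=F(k_0\alpha Q),\qquad F(u)=\begin{cases}1+\delta u,&u\le0,\\(1+u)^\delta,&u\ge0.\end{cases}
\]
The function $F$ is $C^1$ and piecewise $C^2$, so It\^o's formula applies. Where $Q\le0$, \eqref{LQ} gives
\[
\cL_2\Theta\ge\beta\alpha(2+\beta\alpha Q)\ge\beta\alpha\Theta .
\]
Where $Q>0$, we use $|F''|\le F'$ and $|D^+|^2\ge Q$ to get
\[
\cL_2\Theta\ge k_0\alpha F'\big[2+(\mu-C_1k_0)\alpha|D^+|^2\big]\ge k_0\alpha F'\,(1+k_0\alpha Q)=\beta\alpha\Theta .
\]
Thus $e^{-\beta\alpha(t-s)}\Theta$, stopped at the first of the two exit times $\tau,\tau'$, is a bounded submartingale. It starts at $1$, and $\Theta\le C\alpha^\delta$. So
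\[
1\le C\alpha^\delta\,\E e^{-\beta\alpha(\tau\wedge\tau'-s)}\le2C\alpha^\delta\,\E e^{-\beta\alpha(\tau-s)} .
\]
It follows that
\begin{equation}\label{trial}
\PP_{x,s}(\tau-s\le C\alpha^{-1}\log\alpha)\ge c\,\alpha^{-\delta}.
\end{equation}
In case (b) we have $\cL z\le-c\alpha/2$. So from any point of $B_r(p)$ the process hits $\partial\Omega$ or exits in expected time $O(1/\alpha)$. Hence \eqref{trial} holds for all starting points, with other constants. Iterating it by the Markov property proves the lemma for these types.

\smallskip
\textbf{Step 2. Type (c), $n=1$.} Say $p=0$ is the left endpoint. By (H2), $0$ is not a local maximum at times near $t_0$. So $\partial_xm(0,t)\ge0$, and $\partial_xm\ge\mu x$ near $0$ for some $\mu>0$. A direct computation gives $\cL\log(1+\mu\alpha x^2/3)\ge2\mu\alpha/3$. Dynkin's formula then yields $\E(\tau-s)\le C\alpha^{-1}\log\alpha$.

\smallskip
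\textbf{Step 3. Type (c), $n\ge2$.} Put $P(x)=\alpha+\alpha^2|x-p|^2$. We claim that for some $c>0$,
\begin{equation}\label{hardy}
\int_\Omega|\nabla g|^2e^{\alpha f}\ge2c\int_\Omega Pg^2e^{\alpha f}\qquad\text{for $g\in C^1(\Ob)$ supported in }B_{2r}(p).
\end{equation}
A change of coordinates affects only the constant. Since $\Hs$ and $\Hs_\partial$ are nonsingular, we may choose coordinates $\xi$ in which $p=0$, $\Omega=\{\xi_n>0\}$, and $\Hs$ is diagonal with entries $\pm1$. Split $\xi=\xi^++\xi^-$ accordingly, so that $\nabla f=\xi^+-\xi^-+o(|\xi|)$. The field $v=\frac14\eta_0\alpha(\xi^+-\eta_0\xi^-)$ is tangent to the boundary. Expanding $\int|\nabla g+gv|^2e^{\alpha f}\ge0$ gives
\[
\int|\nabla g|^2e^{\alpha f}\ge\int\big(\operatorname{div}v+\alpha v\cdot\nabla f-|v|^2\big)g^2e^{\alpha f}.
\]
At least one entry of $\Hs$ is $+1$. So for small $r$ the bracket is at least $\frac3{16}\eta_0\alpha+\frac1{16}\eta_0^2\alpha^2|\xi|^2$. This proves \eqref{hardy}.

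By \eqref{hardy}, the Lax--Milgram theorem and the weak maximum principle, there is a solution $h\ge1$ of
\[
\Delta h+\alpha\nabla f\cdot\nabla h+cPh=0\quad\text{in }\Omega\cap B_{2r}(p)
\]
with $\partial_\nu h=0$ on $\partial\Omega$ and $h=1$ on the rest of the boundary. Rescale the ball of radius $P(x)^{-1/2}$ around $x$ to unit size. The coefficients are then bounded independently of $\alpha$. Harnack's inequality and gradient estimates, up to the Neumann boundary, give $|\nabla h|\le CP^{1/2}h$ in $B_{3r/2}(p)$. Hence $\Psi=\log(h(p)/h)$ satisfies
\[
1+|\Psi|\le CP/\alpha,\qquad\cL\Psi\ge cP+|\nabla\Psi|^2-\alpha\omega|\nabla\Psi|\quad\text{in }B_r(p).
\]
The function $F=\operatorname{arsinh}$ satisfies $|F''|\le F'/2$. By \eqref{omega},
\[
\cL F(\Psi)\ge\frac{cP-\alpha^2\omega^2/2}{\sqrt{1+\Psi^2}}\ge c'\alpha .
\]
Since $|F(\Psi)|\le C\log\alpha$ and $\partial_\nu\Psi=0$, Dynkin's formula completes the proof.
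\end{proof}

\begin{proof}[Proof of Proposition \ref{sweep}]
Let $B$ be the union of balls around the strict saddles that satisfy Lemma \ref{exit} and have disjoint closures. The compact set $K=\Ob\setminus(U\cup B)$ contains no critical point. So $f\circ\Phi^1\ge f+3d$ on $K$ for some $d>0$. Put $\sigma_0=t_0$, let $\tau_j$ be the first time $t\ge\sigma_j$ with $X_t\notin B$, and put $\sigma_{j+1}=\tau_j+1/\alpha$. Fix an integer $J>(\max f-\min f)/d$.

By Lemma \ref{exit}, $\E(\sigma_J-t_0)=o(w_\alpha)$. So w.h.p.\ $\sigma_J\le t_0+w_\alpha$. By Lemmas \ref{shadow} and \ref{mono}(i), w.h.p.\ $f(X)$ decreases by at most $d$ on each $[\sigma_j,\tau_j]$, $j<J$. It also increases by at least $2d$ on $[\tau_j,\sigma_{j+1}]$ whenever $X_{\tau_j}\in K$. By the choice of $J$, this cannot happen for all $j<J$. Hence some $X_{\tau_j}$ lies in $U$.
\end{proof}

\section{Following the maxima: Proof of Theorems \ref{T1} and \ref{T2}}\label{S4}

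Assume (H1)--(H3). At times $t\notin\cS$ the local maxima are finite in number, and hence strict. Fix a good time $s\notin\cS$. Let $\gamma_1,\dots,\gamma_N$ be the paths obtained by following the local maxima of $m(\cdot,s)$ forward according to (H3). After time $s+NT$ each of them coincides with a cycle. For $\rho>0$ and $s'>s$, consider the events
\[
\mathcal T_i=\big\{|X_t-\gamma_i(t)|<\rho\text{ for all }t\in[s+\rho,s']\text{ with }\operatorname{dist}(t,\cS)\ge\rho\big\}.
\]

\begin{prop}\label{track}
Start the process at time $s$. Then w.h.p.\ one of the events $\mathcal T_i$ occurs. Moreover, there is $\rho_0>0$, independent of $\rho$ and $s'$, such that $\mathcal T_i$ occurs w.h.p.\ for starting points with $|x-\gamma_i(s)|\le\rho_0$.
\end{prop}

\begin{proof}
We may enlarge $s'$ to a good time outside $\cS$. Fix $\gamma=\gamma_i$. For $c\in[s,s']$ put $p_c=\gamma(c^-)$, which means $\gamma(c)$ if $c\notin\cS$. Choose an open set $\mathcal N_c\supset\cA_c(p_c)$ whose closure contains $\kappa(c^+)$ for no branch $\kappa$ other than the one followed by $\gamma$. This is possible by (H3) if $c\in\cS$. If $c\notin\cS$ it is possible by Lemma \ref{mono}(ii), and we also require $\mathcal N_c\subset B_{\rho/2}(p_c)$.

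By Lemmas \ref{shadow} and \ref{mono}(iii), there are $\ep_c\in(0,\rho)$ and an open interval $I_c\ni c$ of length less than $\rho$, containing no point of $\cS$ except possibly $c$, such that:
\begin{enumerate}
\item w.h.p., if $X$ visits $B_{\ep_c}(p_c)$ during $I_c$, then it stays in $\mathcal N_c$ for the rest of $I_c$;
\item $|\gamma(t)-p_c|<\ep_c/2$ for $t\in I_c$;
\item for $t\in I_c$, no local maximum of $m(\cdot,t)$ other than $\gamma(t)$ lies in $\overline{\mathcal N_c}$.
\end{enumerate}
When $c\in\cS$, we require (2) only for $t<c$ and (3) only for $t>c$.

Next choose good times $s=u_0<\dots<u_J=s'$ outside $\cS$ such that each $[u_{j-1},u_j]$ lies in some $I_{c_j}$, with $u_{j-1}<c_j<u_j$ if $c_j\in\cS$. To do so, first put such intervals around the points of $\cS$. Then subdivide the rest more finely than a Lebesgue number of its cover by the $I_c$, $c\notin\cS$. Do all this for each $i$.

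Let $\ep>0$ be much smaller than the finitely many quantities just chosen. By Proposition \ref{sweep} and the Markov property, w.h.p.\ there are times $\tau_j=u_j+o(1)$, $\tau_j\ge u_j$, at which $X$ is within $\ep$ of a local maximum of $m(\cdot,u_j)$.

Suppose that for $j-1$ this maximum is $\gamma(u_{j-1})$. By (2) and (1), $X$ stays in $\mathcal N_{c_j}$ during $[\tau_{j-1},\tau_j]$. By (3), the maximum for $j$ is then $\gamma(u_j)$. By induction, if $X_{\tau_0}$ is near $\gamma_i(s)$, then $X$ stays in $\mathcal N_{c_j}$ during $[\tau_{j-1},\tau_j]$ for all $j$. This implies $\mathcal T_i$ and proves the first assertion.

Finally, fix a neighborhood of $\gamma_i(s)$ whose closure contains no other local maximum. By Lemmas \ref{shadow} and \ref{mono}, there is $\rho_0>0$ such that a process with $|x-\gamma_i(s)|\le\rho_0$ w.h.p.\ stays in it for a fixed positive time. Then $X_{\tau_0}$ is near $\gamma_i(s)$, which gives the second assertion.
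\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
On $\mathcal T_i$, the integrals of $V$ along $X$ and along $\gamma_i$ over $[s,t]$, $t\le s'$, differ by a quantity that tends to $0$ with $\rho$.

\smallskip
\textbf{Step 1. Lower bound.} The right-hand inequality in \eqref{FK} and Proposition \ref{track} give, for every $k$,
\[
\liminf_{\alpha\to\infty}\lambda(\alpha)\ge\min_i\frac1{kT}\int_s^{s+kT}V(\gamma_i(t),t)\,dt .
\]
Each $\gamma_i$ eventually coincides with a cycle. Letting $k\to\infty$ gives $\liminf\lambda(\alpha)\ge\lambda_\infty$.

\smallskip
\textbf{Step 2. Upper bound.} Let $\gamma_i$ follow a minimizing cycle of period $kT$, and let $K=\overline{B_{\rho_0}(\gamma_i(s))}$. For small $\rho$, the event $\mathcal T_i$ with $s'=s+kT$ implies $X_{s+kT}\in K$. The left-hand inequality in \eqref{FK} gives $\limsup\lambda(\alpha)\le\lambda_\infty$.

\smallskip
\textbf{Step 3. Concentration.} Since $|\lambda(\alpha)|\le\|V\|_\infty$, \eqref{FKpsi} gives
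\begin{equation}\label{mass}
\Big|\log\int_\Omega\psi_\alpha(\cdot,t)\Big|\le2\|V\|_\infty|t| .
\end{equation}
Fix $s_1>s$ with $[s,s_1]\cap\cS=\emptyset$, and let $\iota$ be the first index that minimizes $|X_{s_1}-\gamma_\iota(s_1)|$. For small $\rho$ and $s'\ge s_1$ we have $\iota=i$ on $\mathcal T_i$. Pass to a subsequence along which $\int\psi_\alpha(x,s)\PP_{x,s}(\iota=i)\,dx\to a_i$ for all $i$. By \eqref{FKpsi} and Proposition \ref{track}, for $t>s$ with $t\notin\cS$,
\[
\psi_\alpha(\cdot,t)\rightharpoonup\mu_t:=\sum_ia_i\exp\Big(\int_s^t\big[\lambda_\infty-V(\gamma_i(u),u)\big]du\Big)\delta_{\gamma_i(t)} .
\]
For large $t$ every $\gamma_i$ is a cycle. Distinct cycles never meet outside $\cS$, since two cycles that meet agree afterwards and are periodic. The measure $\mu_t$ is $T$-periodic, so each cycle with positive weight has mean $\lambda_\infty$. By periodicity the resulting formula holds for all $t\notin\cS$. Undoing the time reversal gives \eqref{conc}, and $\sum c_\gamma=1$ follows from \eqref{mass}.

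Finally, $\mu_{t+T}=\mu_t$ determines the ratios of the weights of the shifts of one cycle. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $\cS=T\mathbb Z$. Then (H2) holds. All local maxima are strict, so (H3) follows from Lemma \ref{mono}(ii). The cycles are the curves $\kappa_i$, and Theorem \ref{T2} applies.
\end{proof}

\section{Generic advection: Proof of Theorem \ref{T3}}\label{S5}

\textbf{Step 1. Generic singularities.} Consider the points $(x,t)$ at which $\nabla m=0$, or at which $x\in\partial\Omega$ and the gradient of $m|_{\partial\Omega}$ vanishes. Call such a point \emph{special} if $\det\Hs=0$ and $x\in\Omega$, or if $\partial_\nu m\cdot\det\Hs_\partial=0$ and $x\in\partial\Omega$. The codimension of these conditions in the jet space equals the dimension of $\Omega\times\R$, respectively $\partial\Omega\times\R$. Further degeneracies have larger codimension.

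By Thom's multijet transversality theorem \cite{GG}, there is therefore an open dense set $\mathcal G_0$ of potentials with finitely many special points per period. They occur at distinct times, persist under perturbation, and are of three kinds.
\begin{itemize}
\item A \emph{fold}: $x\in\Omega$, $\ker\Hs=\R e$, $\partial_e^3m\ne0$ and $\partial_t\partial_em\ne0$.
\item A \emph{boundary fold}: a fold of $m|_{\partial\Omega}$ with $\partial_\nu m\ne0$.
\item A \emph{crossing}: a nondegenerate critical point of type (c), at which $\partial_\nu m$ has a simple zero along the curve of critical points of $m|_{\partial\Omega}$.
\end{itemize}
Let $m\in\mathcal G_0$, and let $\cS$ be the set of special times, or $T\mathbb Z$ if there are none. Each $m(\cdot,t)$ has finitely many critical points. For $t\notin\cS$ they are nondegenerate and of type (a) or (b). So (H1) holds, and (H2) follows from the implicit function theorem.

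\smallskip
\textbf{Step 2. A condition that implies (H3).} Let $s\in\cS$, $f=m(\cdot,s)$, and let a branch tend to $p$ at time $s$. If $p$ is a local maximum, it is nondegenerate. Then exactly one branch tends to $p$ from each side, and $\cA_s(p)=\{p\}$. (At a crossing, use strict concavity in coordinates that flatten the boundary.) Otherwise we call $p$ \emph{terminal}, and one of the following holds.
\begin{itemize}
\item $p$ is a fold with $\Hs\le0$. Exactly one nonconstant orbit tends to $p$ as $\theta\to-\infty$, namely the unstable half of the center manifold.
\item $p$ is a boundary fold with $\Hs_\partial\le0$ and $\partial_\nu f>0$. An orbit that tends to $p$ as $\theta\to-\infty$ lies in $\partial\Omega$ while it is near $p$. So again there is exactly one.
\item $p$ is a crossing with $\Hs_\partial<0$, and $\Hs$ has one positive eigenvalue. A nonconstant orbit leaving $p$ has $f>f(p)$, so it avoids $\partial\Omega$ near $p$. The unstable manifold of $p$, for a smooth extension of $f$, is a curve transversal to $\partial\Omega$. Exactly one half of it enters $\Omega$.
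\end{itemize}
In each case, exactly one branch tends to $p$ from one side of $s$ and none from the other. Call the outgoing orbit $\Gamma$. It converges to a critical point $q\ne p$, which is not special.

Suppose that $q$ is a local maximum. We claim that $\cA_s(p)=\overline\Gamma$. Take $\ep_j$-orbits with $\ep_j\to0$ that start in $B_{\ep_j}(p)$ and leave a small ball $B_r(p)$. Their first exit times tend to infinity. After shifting by these times, a subsequence converges locally uniformly to an orbit that stays in $\overline{B_r(p)}$ for negative times. This orbit is $\Gamma$. So the $\ep_j$-orbits follow $\Gamma$ to $q$, and they stay near $q$ by Lemma \ref{mono}. As $r$ is arbitrary, the claim follows.

Hence (H3) holds on the set $\mathcal G$ of those $m\in\mathcal G_0$ for which every outgoing orbit $\Gamma$ ends at a local maximum. The set $\mathcal G$ is open. Indeed, the outgoing orbit of a nearby potential is an $\ep$-orbit of $f$, so it stays close to $\overline\Gamma$. The only critical points there are its own origin and a local maximum near $q$.

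\smallskip
\textbf{Step 3. Density.} Suppose that $\Gamma$ ends at a saddle $q$. Let $\mathcal W$ be the set of points whose forward orbits stay in a fixed small neighborhood $U$ of $q$. Near $q$, the orbit $\Gamma$ contains a nonconstant arc of the gradient flow of $f|_M$, where $M=\Omega$ or $M=\partial\Omega$. Along this arc $\mathcal W\cap M$ is an invariant submanifold of positive codimension:
\begin{itemize}
\item if $q\in\Omega$, it is the local stable manifold;
\item if $\Gamma$ slides to $q$ along $\partial\Omega$, it is the local stable manifold of the boundary flow;
\item if $\Gamma$ hits $q\in\partial\Omega$ in finite time, it is the union of the interior orbits that hit the latter manifold. They do so transversally, because $\partial_\nu f(q)>0$.
\end{itemize}
Let $\ell(\theta)\ne0$ be a solution of the adjoint variational equation along the arc that is normal to $\mathcal W\cap M$. It is normal to the arc as well. So there is a smooth $g$, supported near an inner point of the arc, with $\nabla_Mg=\chi(\theta)\ell(\theta)$ on the arc, where $\chi\ge0$ and $\chi\not\equiv0$. Replacing $f$ by $f+\ep g$ moves the end of the arc by $\ep\xi+O(\ep^2)$, where
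\[
\ell\cdot\xi=\int\chi|\ell|^2\,d\theta>0 .
\]
So for small $\ep>0$ the new orbit misses $\mathcal W$. It is then above the levels of $f$ on the support of $g$ and never returns there. It passes arbitrarily close to $q$ and leaves $U$, gaining a fixed height. Its limit is thus a critical point above the level $f(q)$.

The critical points and critical values have not changed. After finitely many such steps, the orbit ends at a local maximum. We realize these perturbations by adding $\ep g(x)$ to $m$, multiplied by a periodic cutoff in time around $s$. This changes neither the special points nor $m$ at the other special times. Treating each special time in turn shows that $\mathcal G$ is dense. \qed

\section{Traps away from the maxima: Proof of Theorem \ref{T4}}\label{S6}

\subsection{Proof of (i)}
The gradient in $x'$ vanishes only for $x'=0$, so $\nabla m=0$ only at the origin. The origin is not a local maximum, since $m(x_1,0)=x_1^{19}$. On the sphere,
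\[
\partial_\nu m=19x_1^{19}-6(x_1^4|x'|^2+|x'|^6),
\]
which is negative for $x_1\le0$. Also on the sphere, $m=x_1^{19}-q(x_1^2)$ with $q(u)=(1-u)(u^2+(1-u)^2)$, and $q'(u)=-6u^2+8u-3<0$. So $e_1$ is the only boundary critical point, and it is the nondegenerate global maximum.

We use the formula
\[
\lambda(\alpha)=\min_g\frac{\int_\Omega(|\nabla g|^2+Vg^2)e^{\alpha m}}{\int_\Omega g^2e^{\alpha m}} .
\]
The choice $g=1$ gives $\limsup\lambda(\alpha)\le V(e_1)$. Next let $a=\alpha^{-1/19}$ and $g=\chi(x_1/a)$, where $\chi$ is smooth, equals $1$ on $[-1,1]$, and is supported in $[-2,2]$. On the ball $|x|\le\alpha^{-1/6}$ we have $g=1$ and $\alpha m\ge-3$. So $\int g^2e^{\alpha m}\ge c\,\alpha^{-n/6}$. On the support of $g$ we have $\alpha x_1^{19}\le2^{19}$, and hence
\[
\int|\nabla g|^2e^{\alpha m}\le\frac Ca\int_{\R^{n-1}}e^{-\alpha a^4|x'|^2}dx'=C\alpha^{\frac1{19}-\frac{15(n-1)}{38}} .
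\]
The ratio is $O(\alpha^{(51-26n)/114})$, which tends to $0$ for $n\ge2$. Outside any neighborhood of $0$, $g^2e^{\alpha m}$ is exponentially small. Therefore $\limsup\lambda(\alpha)\le V(0)$.

For the lower bound, fix a neighborhood $U$ of $\{0,e_1\}$. Since $m$ does not depend on $t$, Lemma \ref{shadow} holds on all of $[0,T]$. The counting argument of Proposition \ref{sweep} shows that w.h.p.\ only boundedly many disjoint time intervals of length $1/\alpha$ begin outside $U$. So $X$ spends time $O(1/\alpha)$ outside $U$, and \eqref{FK} gives $\liminf\lambda(\alpha)\ge\inf_UV$. Now shrink $U$. \qed

\medskip
In the other two parts we write $\lambda(\alpha;m)$ and use the following fact: \emph{for fixed $\alpha$, if $\nabla m_j$ is bounded in $L^\infty$ and converges weakly-$*$ to $\nabla m$, then $\lambda(\alpha;m_j)\to\lambda(\alpha;m)$.} Indeed, by $W^{2,1}_q$ estimates, a subsequence of the normalized eigenfunctions converges uniformly together with the spatial gradients. The limit is a nonnegative eigenfunction for $m$.

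\subsection{Proof of (ii)}
Fix a smooth $V=V(x)$ with $0\le V\le1$, $V=0$ on $[\frac14,\frac34]$ and $V(0)=V(1)=1$. Then $0\le\lambda\le1$.

\smallskip
\textbf{Step 1. Construction.} Let $\chi$ be smooth and bounded, zero on $(-\infty,\frac12]$ and positive on $(\frac12,\infty)$. Put
\[
G(v,\phi)=c_+(v)\chi(v-3\sin\phi)-c_-(v)\chi(3\sin\phi-v).
\]
For $|v|\le2$, both $\chi$-factors have positive mean in $\phi$. So we can choose smooth, bounded, positive $c_\pm$ such that $G(v,\cdot)$ has mean $-v$ for $|v|\le2$.

Let $\ep_k=100^{-k}$ and $\zeta_0=\frac12$. With $\omega_k\in\frac{2\pi}T\mathbb N$ and $a_k\in(0,2^{-k})$ to be chosen, define
\[
\zeta_k=\zeta_{k-1}+3\ep_k\sin\omega_kt,\qquad
b_k=G\Big(\frac{x-\zeta_{k-1}(t)}{\ep_k},\omega_kt\Big),\qquad
m=\sum_{k\ge1}a_k\int_0^xb_k .
\]
We require $a_k\|b_k\|_{C^k}\le2^{-k}$, so that $m$ is smooth. The function $b_k$ vanishes where $|x-\zeta_k|\le\ep_k/2$ and has the sign of $x-\zeta_k$ elsewhere. The limit $\zeta=\lim\zeta_k$ satisfies $|\zeta-\zeta_k|\le\ep_k/33$. Hence $\partial_xm$ has exactly the sign of $x-\zeta(t)$, and the critical points are as stated.

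\smallskip
\textbf{Step 2. A sequence with $\lambda\to0$.} Write $v=(x-\zeta_{k-1}(t))/\ep_k$. The strip $\{|v|\le2\}$ lies in $\{V=0\}$, and $b_j=0$ on it for $j<k$. Choose $A_k\ge1$ so large that
\begin{equation}\label{Ak}
-\frac{4A_k}{\ep_k}v^4+\frac{4(1+\|\zeta_{k-1}'\|_\infty)}{\ep_k}|v|^3+\frac{12}{\ep_k^2}v^2<\frac{1-v^4}k\quad\text{for }|v|\le2 .
\end{equation}
Put $\alpha_k=A_k/a_k$. We take the later $a_j$ so small that $\alpha_k\partial_xm=A_kG+R$ on the strip, with $|R|\le1$.

Since $G+v$ has mean zero, there is a smooth $w_1(v,\phi)$, periodic in $\phi$, with $\partial_\phi w_1=-4A_k\ep_k^{-1}v^3(G+v)$. Let $w=1-v^4+\omega_k^{-1}w_1(v,\omega_kt)$. Then
\[
\partial_tw-\partial_{xx}w-\alpha_k\partial_xm\,\partial_xw
=-\frac{4A_k}{\ep_k}v^4+\frac{4(\zeta_{k-1}'+R)}{\ep_k}v^3+\frac{12}{\ep_k^2}v^2+O(\omega_k^{-1}).
\]
The implied constant depends on neither $\omega_k$ nor $a_k$. By \eqref{Ak}, we can choose $\omega_k$ so large that this expression is less than $w/k$, that $w>0$ for $v=0$, and that $w<0$ for $|v|=2$. We choose $a_k$ after $\omega_k$.

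Let $\varphi$ be the principal eigenfunction for $\alpha_k$. The quotient $w/\varphi$ attains a positive maximum $c$ inside the strip. At that point $c\varphi-w$ has a zero minimum, so $\lambda(\alpha_k)c\varphi<w/k=c\varphi/k$. Thus $\lambda(\alpha_k)<1/k$, and $\alpha_k\to\infty$.

\smallskip
\textbf{Step 3. A sequence with $\lambda\to1$.} Let $m_k$ be the $k$th partial sum of $m$. Then $\partial_xm_k$ vanishes on the smooth strip $\{|x-\zeta_k|\le\ep_k/2\}$, is negative to its left, and is positive to its right. In this situation, \cite[Theorem 1.2]{LLPZ} states that
\[
\lim_{\alpha\to\infty}\lambda(\alpha;m_k)=\min\{V(0),V(1),\lambda^{\mathcal{DD}}\},
\]
where $\lambda^{\mathcal{DD}}$ is the periodic Dirichlet principal eigenvalue of $\partial_t-\partial_{xx}+V$ on that strip. Multiplying by the eigenfunction and using Poincar\'e's inequality gives $\lambda^{\mathcal{DD}}\ge\pi^2\ep_k^{-2}>1$. So there is $\alpha_k'\ge k$ with $\lambda(\alpha_k';m_k)>1-1/k$. We take the later $a_j$ so small that $\lambda(\alpha_k';m)>1-1/k$ as well. Each $a_j$ is subject to finitely many smallness conditions, so all the choices can be made. \qed

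\subsection{Proof of (iii)}
Let $p=(1,0)$, let $\theta$ be the polar angle, and let $z=1-|x|$. Take a smooth $f$ with only nondegenerate critical points such that
\[
f=\tfrac12z^2-(\tfrac12+z)\theta^2\quad\text{in }U=\{|\theta|<\tfrac12,\ z<\tfrac12\},
\]
and such that $p$ is its only critical point of type (c). Such an $f$ is obtained by a generic extension. The only critical point in $U$ is the strict saddle $p$. Choose a continuous $V=V(x)$ with $0\le V\le1$, $V=0$ on $U$, and $V=1$ at the local maxima of $f$.

Let $\Xi_a$ be the flow of a smooth field $\chi\partial_\theta$, where $\chi$ has compact support in $U$ and equals $1$ near $p$. Define
\[
m(x,t)=f(\Xi_{\xi(t)}x),\qquad\xi=\lim_k\xi_k,\qquad\xi_k(t)=\sum_{j\le k}\ep_j\sin\omega_jt,
\]
with $\ep_j\le2^{-j}$ and $\omega_j\in\frac{2\pi}T\mathbb N$. Then $m\in C^{2,0}$. Critical points and their nondegeneracy are preserved by diffeomorphisms of $\Ob$. So all critical points of $m$ are nondegenerate, and its local maxima are those of $f$.

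Consider the average $f_\ep=\frac1{2\pi}\int_0^{2\pi}f\circ\Xi_{\ep\sin\phi}\,d\phi$. Near $p$,
\[
f_\ep=\tfrac12z^2-(\tfrac12+z)(\theta^2+\tfrac12\ep^2).
\]
For small $\ep>0$, its critical points are those of $f$ outside $U$, a nondegenerate saddle at $\theta=0$, $z=\ep^2/2$, and the point $p$. Since $\partial_\nu f_\ep(p)=\ep^2/2>0$, the point $p$ is now a nondegenerate local maximum.

Given $\xi_{k-1}$, choose $\ep_k$ small. Theorem \ref{T1} applies to the smooth potential $\bar m_k=f_{\ep_k}\circ\Xi_{\xi_{k-1}(t)}$, which has a curve of maxima in $U$. So there is $\alpha_k\ge k$ with $\lambda(\alpha_k;\bar m_k)<1/k$. As $\omega_k\to\infty$, the gradient of $f\circ\Xi_{\xi_k(t)}$ converges weakly-$*$ to $\nabla\bar m_k$. Hence we can choose $\omega_k$ with $\lambda(\alpha_k;f\circ\Xi_{\xi_k})<1/k$. Finally, take the later $\ep_j$ so small that $\lambda(\alpha_k;m)<1/k$. Since $\lambda\ge0$, we obtain $\liminf\lambda(\alpha)=0$. \qed

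\end{document}
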